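# Hardness of Counting Planar Orderings: Gadget Amplification Modulo a Prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Schild and Subercaseaux recently proved that several problems about counting orderings are $\#\mathsf P$-complete, and left their planar variants open. We settle the planar variant of each of their six problems on graphs and posets. Counting the following objects is $\#\mathsf P$-complete even when the input graph, or the cover graph of the input poset, is planar, bipartite and of maximum degree $3$: (a) successive vertex orderings, (b) $st$-numberings, (c) shellings, (d) linear extensions of posets of height $2$, (e) linear extensions of N-free posets of height $3$, and (f) linear extensions of planar lattices. Result (f) also strengthens the theorem of Dittmer and Pak on posets of dimension $2$, and its proof needs no computer search. In contrast, perfect elimination orderings of planar graphs can be counted in polynomial time. These results extend to a dichotomy for every graph class closed under topological minors. Our gadgets are paths whose lengths depend on a prime $p$. Modulo $p$, they turn a count of orderings into a single coefficient of a polynomial.

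## 1 Introduction

Valiant [20] proved that counting perfect matchings is $\#\mathsf P$-complete, whereas Kasteleyn [14] had counted them in planar graphs in polynomial time. Since then, it has been natural to ask of each hard counting problem whether planarity helps. For problems about orderings there is a particular obstacle to answering this. The constraints are local, but all elements compete for positions in one sequence, so distant gadgets do not contribute independently.

Arenas, Schild and Subercaseaux [3] controlled this interaction by making $q$ copies of a gadget, interpolating a rational function of $q$, and taking a limit. They proved hardness of seven ordering problems in this way. Their copies create vertices of unbounded degree, and their constructions are not planar. They close by asking for the complexity of the planar variants.

We answer this question by amplifying with long paths, which preserve planarity and create no new vertices of large degree. We choose the lengths so that the number of elements to be ordered is a multiple of a prime $p$, and we count modulo $p$. Modular counting of linear extensions goes back to Brightwell and Winkler [5] and was developed further by Dittmer and Pak [8]. In our setting it makes the count factor into two parts: the number of orderings of the graph before amplification, and a coefficient of a polynomial. The first part accounts for all the global interaction. We never need to understand it, because the oracle computes it for us.

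### 1.1 Planar Cover Graphs: an Introductory Example

A *linear extension* of a poset $P$ is an ordering of its elements that respects the partial order. Let $\#\mathsf{LE}(P)$ be their number. We first prove hardness under planarity alone.

Throughout, $p$ is an odd prime. The symbol $\equiv$ denotes congruence modulo $p$ in the ring $\mathbb Z_{(p)}$ of rationals with denominator prime to $p$. For a polynomial $F$ in $x_1,\dots,x_n$, let $\langle F\rangle$ be its coefficient of $\prod_i x_i^{p-1}$. A *chamber* is the subset of $[0,1]^n$ on which the coordinates appear in one prescribed order.

**Lemma 1.** *If $F\in\mathbb Z_{(p)}[x_1,\dots,x_n]$ has total degree at most $n(p-1)$, then for every chamber $\Delta$,*
$$(np)!\int_\Delta F\equiv(-1)^n\langle F\rangle .$$

*Proof.* We may assume that $\Delta=\{x_1<\dots<x_n\}$ and $F=\prod x_i^{\alpha_i}$. The integral is $1/(A_1\cdots A_n)$, where $A_i=\sum_{j\le i}(\alpha_j+1)$. Since $1\le A_1<\dots<A_n\le np$, the left side is the product of the integers in $\{1,\dots,np\}$ other than the $A_i$. This product is divisible by $p$ unless $A_i=ip$ for all $i$, that is, unless every $\alpha_i$ equals $p-1$. In that case it is $(-1)^n$ modulo $p$, by Wilson's theorem. ∎

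An orientation is *Eulerian* if every vertex has equal in-degree and out-degree. Let $\mathsf{EO}(H)$ count the Eulerian orientations of $H$. Guo and Williams [12] proved that computing $\mathsf{EO}$ is $\#\mathsf P$-hard on planar $4$-regular multigraphs.

**Proposition 2.** *$\#\mathsf{LE}$ is $\#\mathsf P$-hard for posets with planar cover graphs.*

*Proof.* Replacing each edge by a path of four edges preserves $\mathsf{EO}$. So let $H$ be a simple planar bipartite graph with sides $A,B$, with $n$ vertices and $m$ edges, and with degrees $d_v\in\{2,4\}$. Directing all edges from $A$ to $B$ gives a poset $Q$. For a prime $p>3$, form $P$ by inserting one element on each edge and hanging a chain of $\ell_v=p-1-d_v/2$ elements below each vertex $v$. Then $|P|=np$, and the cover graph of $P$ is planar.

Give the elements independent uniform labels in $[0,1]$, as in the theory of order polytopes [19], and condition on the labels $x_v$ of $Q$. This gives
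$$\#\mathsf{LE}(P)=(np)!\sum_{\Delta}\int_\Delta\ \prod_{ab\in E(H)}(x_b-x_a)\prod_v\frac{x_v^{\ell_v}}{\ell_v!},$$
where $\Delta$ ranges over the chambers of the linear extensions of $Q$. The coefficient of $\prod x_v^{d_v/2}$ in the first product is a signed count of Eulerian orientations, as in [2]. Each of these directs exactly $m/2$ edges into $A$, so all signs agree. By Lemma 1,
$$\#\mathsf{LE}(P)\prod_v\ell_v!\equiv(-1)^{n+m/2}\,\#\mathsf{LE}(Q)\,\mathsf{EO}(H).$$
Two oracle calls therefore give $\mathsf{EO}(H)$ modulo any prime $p>3$ that does not divide $\#\mathsf{LE}(Q)$. Only $O(n\log n)$ primes are excluded, and the Chinese Remainder Theorem recovers $\mathsf{EO}(H)$. ∎

The hanging chains increase both height and degree. They cannot occur in a lattice, and they leave no $st$-numberings. Our main results need constructions that avoid these defects.

### 1.2 Problems and Results

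All reductions are polynomial-time Turing reductions. Let $\mathcal B$ be the class of **planar bipartite graphs of maximum degree at most $3$**. We know of no earlier hardness result for any of the following problems on planar inputs.

Brightwell and Winkler [5] proved that $\#\mathsf{LE}$ is $\#\mathsf P$-complete, and Oka [17] recently gave an $O^*(1.791^n)$-time algorithm. Dittmer and Pak [8, arXiv version] proved hardness for posets of dimension $2$, using gates found by computer. A *planar lattice* is a lattice whose Hasse diagram can be drawn upward without crossings. Planar lattices have dimension at most $2$ [4], so the next theorem implies theirs. A poset is *N-free* if its Hasse diagram has no induced subgraph formed by three covers $c\prec a$, $d\prec a$, $d\prec b$.

**Theorem 3.** *$\#\mathsf{LE}$ is $\#\mathsf P$-complete for N-free planar lattices with cover graph in $\mathcal B$.*

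An *$st$-numbering* of a graph is a vertex ordering from $s$ to $t$ in which each remaining vertex has a neighbor before it and a neighbor after it. These orderings were introduced for planarity testing [15]. Counting them is hard in general graphs [3].

**Theorem 4.** *Counting $st$-numberings is $\#\mathsf P$-complete for graphs in $\mathcal B$, even when $s$ and $t$ share a face.*

The *height* of a poset is the size of its longest chain. Hardness at height $2$ was proved in [8] and again in [3]. Felsner and Manneville [11] observed that N-free posets of height $2$ are easy and conjectured hardness at height $3$, which was proved in [3].

**Theorem 5.** *For posets with cover graph in $\mathcal B$, $\#\mathsf{LE}$ is $\#\mathsf P$-complete (i) at height $2$, and (ii) for N-free posets of height $3$.*

In a *successive vertex ordering* (SVO), each vertex except the first has an earlier neighbor. A *shelling* of a graph is an SVO of its line graph. Agrawal, Erturk and Louis [1] gave an inclusion–exclusion formula for SVOs, and both counting problems were shown to be hard on bipartite graphs in [3].

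**Theorem 6.** *$\#\mathsf{SVO}$ is $\#\mathsf P$-complete for graphs in $\mathcal B$.*

**Theorem 7.** *$\#\mathsf{Shellings}$ is $\#\mathsf P$-complete for graphs in $\mathcal B$.*

In a *perfect elimination ordering* (PEO), the later neighbors of each vertex form a clique. Counting PEOs is hard on split graphs [3], but here planarity does help. It is also known that $\#\mathsf{LE}$ is solvable in polynomial time when the cover graph has bounded treewidth [13], although it is W[1]-hard in that parameter [9]. Our last theorem locates the boundary for all of these problems.

**Theorem 8.** *Let $\mathcal C$ be a class of graphs closed under topological minors, and restrict input graphs and cover graphs to $\mathcal C$.*

1. *If $\mathcal C$ has bounded treewidth, then linear extensions, $st$-numberings, SVOs and shellings can be counted in polynomial time. Otherwise, all the problems of Theorems 3–7 are $\#\mathsf P$-complete.*
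2. *PEOs can be counted in polynomial time unless $\mathcal C$ contains all graphs. In particular, they can be counted in planar graphs.*

Graphs of maximum degree $2$ have treewidth at most $2$. Hence the degree bound in Theorems 3–7 is optimal unless $\mathsf{FP}=\#\mathsf P$.

**Organization of the Paper:** Sections 2 and 3 collect the tools and describe the strategy. Section 4 proves Theorems 3 and 4, Section 5 proves Theorem 5, and Section 6 proves Theorems 6 and 7. Section 7 establishes the dichotomy, and Section 8 discusses consequences. Deferred proofs are in Appendix A.

## 2 Preliminaries

Membership in $\#\mathsf P$ is immediate for all our problems. For a digraph $Q$, we write $\#\mathsf{LE}(Q)$ for its number of topological orderings. The bracket $[\,\cdot\,]$ around a statement is its indicator, and $0^0=1$.

A *network* is an acyclic orientation of a graph in $\mathcal B$ with the following properties:

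- It has a unique source $s$ and a unique sink $t$, both of degree $2$.
- It stays planar when the edge $st$ is added.
- No two vertices among $s$, $t$ and the vertices of degree $3$ are adjacent.

No edge of a network goes from a vertex of out-degree $2$ to a vertex of in-degree $2$. A network therefore has no transitive edge, and it is the Hasse diagram of an N-free poset. It has an upward planar drawing [7]. A poset with a minimum, a maximum and such a drawing is a planar lattice [4].

We use the power sums behind the Chevalley–Warning theorem. The sum $\sum_{x\in\mathbb F_p}x^a$ is $-1$ if $a$ is a positive multiple of $p-1$, and is $0$ otherwise. Applying this to each monomial gives the following counterpart of Lemma 1.

**Lemma 9.** *If $F\in\mathbb F_p[x_1,\dots,x_n]$ has total degree at most $n(p-1)$, then $\sum_{x\in\mathbb F_p^n}F(x)=(-1)^n\langle F\rangle$.*

The next fact is a consequence of the hook-length formula for trees.

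**Lemma 10.** *If $T$ is any orientation of a tree with $p$ vertices, then $\#\mathsf{LE}(T)\not\equiv0$, and this residue is computable in polynomial time.*

Finally, a nonnegative integer with $b$ bits is determined by its residues modulo any $b$ distinct primes. Our reductions discard the primes below a polynomial threshold and, at most, the divisors of one positive integer of polynomial bit length. By Chebyshev's bound, the first $b$ remaining primes have polynomial magnitude. It thus suffices to compute each residue in time polynomial in $p$ and the input size.

## 3 Proof Strategy

We first reduce counting Eulerian orientations to counting orderings of networks. Subdividing the edges of a network multiplies its number of orderings, modulo $p$, by a sum over $\mathbb F_p$. This sum behaves well under taking minors, so we can design it on a planar graph with no degree restriction. As in [3], we isolate the wanted contribution as a leading term in an amplification parameter.

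We then reduce $\#\mathsf{LE}$ on networks to the remaining problems, representing each element by a tree of size about $p$. For shellings we use Lemma 1. For the other problems we use the following combinatorial principle.

Call a condition on the vertex orderings of a graph *local* if it is a conjunction of one condition per vertex, each depending only on which neighbors of that vertex precede it. Suppose that the graph has $np$ vertices. Cut each ordering into $n$ consecutive *blocks* of size $p$.

**Lemma 11.** *Modulo $p$, the number of orderings satisfying a local condition equals the number of such orderings in which every block induces a connected subgraph.*

*Proof.* Fix the sequence of blocks as sets. The number of valid orderings with these blocks is a product with one factor per block. If a block splits into parts of sizes $k$ and $p-k$ with no edge between them, where $0<k<p$, then these parts can be interleaved freely. The factor of that block is then a multiple of $\binom pk\equiv0$. ∎

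## 4 Planar Lattices and $st$-Numberings

Let $G$ be a multigraph with $n+1$ vertices. A *weighting* $L$ assigns to each edge $e$ an **even** integer $L_e$ with $0\le L_e\le p-1$. It is *balanced* if $\sum_eL_e=n(p-1)$. Fix a vertex $s$ and define
$$Z(G,L)=\sum_{\substack{x\in\mathbb F_p^{V(G)}\\ x_s=0}}\ \prod_{uv\in E(G)}(x_u-x_v)^{L_{uv}}\in\mathbb F_p .$$
Translating $x$ shows that the choice of $s$ is irrelevant. With equal weights, this quantity is closely related to the extended graph permanent [6].

The proof has three steps. We show that the oracle computes $Z$ on networks, encode Eulerian orientations in $Z$ on a planar graph, and convert that graph into a network.

Let $Q^L$ arise from a network $Q$ by inserting $L_e$ vertices on each edge $e$. As the weights are even, $Q^L$ is still bipartite, and hence is again a network.

**Proposition 12.** *Let $Q$ be a network with a balanced weighting $L$. Let $\nu$ denote either the number of linear extensions or the number of $st$-numberings of the underlying graph. Then*
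$$\nu(Q^L)\prod_eL_e!\equiv\nu(Q)\,Z(Q,L).$$

*Proof.* For either meaning of $\nu$, an ordering of $Q^L$ is valid exactly when its restriction to $Q$ is valid and it is monotone along each subdivided edge.

Let $Q$ have $n+1$ vertices. Since $s$ must come first, put $x_s=0$ and give independent uniform labels in $[0,1]$ to the other $np$ vertices of $Q^L$. Conditioned on the labels of $Q$, the path replacing $e=uv$ is monotone with probability $|x_u-x_v|^{L_e}/L_e!$. The absolute value can be dropped because $L_e$ is even. Hence
$$\nu(Q^L)\prod_eL_e!=\sum_\Delta(np)!\int_\Delta F,\qquad F=\prod_{uv}(x_u-x_v)^{L_{uv}},$$
where the sum has one chamber for each valid ordering of $Q$. By Lemmas 1 and 9, each summand is congruent to $Z(Q,L)$. ∎

**Lemma 13.** *Let $L$ be a balanced weighting. Deleting an edge of weight $0$ preserves $Z$. Contracting a non-loop edge of weight $p-1$ changes the sign of $Z$. Both operations and their inverses preserve balance.*

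*Proof.* Only the claim about the sign needs an argument. On $\mathbb F_p$ we have $(x_u-x_v)^{p-1}=1-[x_u=x_v]$. The term $1$ contributes the sum of a polynomial of degree less than $n(p-1)$, which vanishes by Lemma 9. The other term contributes minus the sum for the contracted graph. ∎

To keep all weights even, we use a doubled version of the source problem. Let $\mathsf{EO}_2(H)$ count the Eulerian orientations of the multigraph obtained by doubling each edge of $H$.

**Lemma 14.** *Computing $\mathsf{EO}_2$ is $\#\mathsf P$-hard on connected simple planar graphs with all degrees in $\{2,4\}$. Moreover, if such a graph $H$ has $m$ edges and degrees $d_h$, then $2^{-m}\mathsf{EO}_2(H)$ is the coefficient of $\prod_et_e^2$ in*
$$\Psi(t)=\prod_{h\in V(H)}\frac1{d_h!}\Big(\sum_{e\ni h}t_e\Big)^{d_h}.$$

Fix such a graph $H$, embedded in the plane. We construct a plane graph $\Gamma$ as follows.

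1. Replace each edge $e=hh'$ by a short edge $u_ev_e$ drawn across its former position, called a *rung*. Join both $h$ and $h'$ to both $u_e$ and $v_e$ by *spokes*. Let $W$ be the set of the $2m$ new vertices.
2. Around each $h\in V(H)$, consider every two consecutive neighbors that do not form a rung. Join them by a *link* drawn alongside their two spokes. This creates no crossings, and the neighbors of $h$ now form a cycle.
3. Since $H$ is connected, the rungs and links form a connected graph on $W$. The rungs form a matching, so they extend to a spanning tree $T$ of this graph. Delete the links outside $T$.

Let $p>50m$. For each $h$, choose $2d_h$ even integers $a_{he},b_{he}$, indexed by the edges $e\ni h$, that differ pairwise by at most $2$ and sum to $p-1+d_h$. For $\theta\in\{0,2,\dots,4m\}$, define $L_\theta$ by the following table.

| Edge | link | rung | spoke $hu_e$ | spoke $hv_e$ |
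|---|---|---|---|---|
| Weight | $p-1$ | $p-3$ | $a_{he}+\theta$ | $b_{he}-\theta$ |

Each $a_{he}$ and $b_{he}$ is within $2$ of $(p+1)/4$ or of $(p+3)/8$, so all weights lie in $[0,p-1]$. The tree $T$ has total weight $(2m-1)(p-1)-2m$, and the spokes have total weight $|V(H)|(p-1)+2m$. Thus $L_\theta$ is balanced.

**Proposition 15.** *There is a polynomial $R$ over $\mathbb F_p$ of degree at most $2m$ such that $Z(\Gamma,L_\theta)=R(\theta)$ for $\theta=0,2,\dots,4m$. Its coefficient of $\theta^{2m}$ is $(-1)^{|V(H)|+1}\,2^{-m}\,\mathsf{EO}_2(H)$.*

*Proof.* Choose the fixed vertex $s$ in $W$. The vertices of $H$ are pairwise nonadjacent in $\Gamma$, so we can sum over each $x_h$ separately. The product over the spokes at $h$ has degree $p-1+d_h<2(p-1)$ in $x_h$. Its sum is therefore $-g_h$, where $g_h$ is its coefficient of $x_h^{p-1}$:
$$g_h=\sum_{j}\ \prod_{w\in N(h)}\binom{L_\theta(hw)}{j_w}(-x_w)^{j_w}.$$
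Here $j$ ranges over the nonnegative integer vectors with sum $d_h$.

Since $d_h<p$, this expression is a polynomial in $\theta$ and $x$ over $\mathbb F_p$, of degree at most $d_h$ in $\theta$. The leading terms of $\binom{a+\theta}{i}$ and $\binom{b-\theta}{i}$ are $\theta^i/i!$ and $(-\theta)^i/i!$. By the multinomial theorem, the coefficient of $\theta^{d_h}$ in $g_h$ is
$$\frac1{d_h!}\Big(\sum_{e\ni h}t_e\Big)^{d_h},\qquad\text{where } t_e=x_{v_e}-x_{u_e}.$$

For each link $f$, let $t_f$ be the difference of $x$ across $f$. As $T$ is a spanning tree of $W$, the $2m-1$ differences across rungs and links range freely over $\mathbb F_p$ and determine $x$ on $W$. Hence
$$R(\theta)=(-1)^{|V(H)|}\sum_{t\in\mathbb F_p^{2m-1}}\ \prod_{\text{links }f}t_f^{p-1}\prod_{e}t_e^{p-3}\prod_hg_h$$
has the required values, and has degree at most $\sum_hd_h=2m$. To obtain its coefficient of $\theta^{2m}$, replace $\prod_hg_h$ by $\Psi(t)$. The summand then has degree $(2m-1)(p-1)$ in $t$. By Lemmas 9 and 14, its sum is $-2^{-m}\mathsf{EO}_2(H)$. ∎

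*Proof of Theorems 3 and 4.* We turn $\Gamma$ into a network, extending $L_\theta$ along the way.

1. Extend $\Gamma$ to a simple plane triangulation using edges of weight $0$.
2. Replace each vertex by a cycle with one vertex per incident edge, following the embedding. Give one edge of each cycle weight $0$ and the others weight $p-1$. The graph is now planar, cubic and $2$-connected.
3. Choose a cycle edge $st$ of weight $0$. A $2$-connected graph has an $st$-numbering for every edge $st$, and one can be found in linear time [10, 15]. Orient the edges according to such a numbering and delete $st$.
4. Replace each edge by a directed path of four edges. The first inherits the old weight, and the other three get weight $p-1$.

The result is a network $Q$ that does not depend on $p$ or $\theta$, with a balanced weighting $L'_\theta$. By Lemma 13,
$$Z(Q,L'_\theta)=(-1)^{|V(Q)|-|V(\Gamma)|}Z(\Gamma,L_\theta).$$

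Let $\nu$ be either counting function of Proposition 12. Query $\nu(Q)$, which lies between $1$ and $|V(Q)|!$. Let $p>50m$ be a prime not dividing it. For each of the $2m+1$ values of $\theta$, query $\nu(Q^{L'_\theta})$ and obtain $R(\theta)$ from Proposition 12. Interpolation over $\mathbb F_p$ and Proposition 15 give $\mathsf{EO}_2(H)$ modulo $p$. Since $\mathsf{EO}_2(H)\le4^m$, Chinese remaindering recovers it exactly.

All queries are networks of polynomial size. Thus both problems are $\#\mathsf P$-hard on networks, which proves the theorems. ∎

## 5 Linear Extensions of Height-2 and N-Free Posets

We now simulate a network by a poset of small height. Each element becomes a tree with $p$ vertices. We choose the sizes of its branches so that these trees are the only possible connected blocks in Lemma 11. Modulo $p$, each tree then behaves as one element.

Let $Q$ be a network with vertices $1,\dots,n$, numbered in a topological order.

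1. Replace each edge $u\to v$ by a path $u=w_0,w_1,\dots,w_8=v$, whose vertices have *levels* $0,1,2,1,0,1,2,1,0$. The vertices $w_0,\dots,w_4$ *belong to* $u$, and $w_5,\dots,w_8$ belong to $v$. Call $w_4$ and $w_6$ *ports*, and call $w_5$ a *connector*. Let $K$ be the number of vertices at this stage, and let $p>26nK$.
2. For $v\ne t$, choose the vertex $w_2$ of one outgoing path as the *hub* of $v$. The hub of $t$ is $t$ itself.
3. Attach a pendant path to each port belonging to $v$, so that the port and its path together have $K(3n+v)$ vertices. Attach a pendant path to the hub of $v$, so that exactly $p$ vertices belong to $v$. Each pendant path belongs to the owner of its attachment vertex. Its levels continue the periodic pattern $\dots,0,1,2,1,0,\dots$.

Call the resulting graph $X$. Hubs and ports had degree $2$ before step 3, so $X\in\mathcal B$. The vertices belonging to $v$ induce a tree $T_v$ with $p$ vertices. The only edges between different trees are the edges $w_4w_5$, one for each edge of $Q$.

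**Lemma 16.** *The trees $T_1,\dots,T_n$ form the only partition of $V(X)$ into connected sets of size $p$.*

By Lemmas 11 and 16, the number of orderings of $X$ that satisfy a local condition is congruent to
$$\sum_{\tau}\prod_{v}c_v(\tau).\tag{1}$$
Here $\tau$ ranges over the orderings of $V(Q)$. The factor $c_v(\tau)$ counts the orderings of $T_v$ that satisfy the conditions at its vertices when the trees are placed consecutively in the order $\tau$.

*Proof of Theorem 5.* For (i), direct each edge of $X$ toward its endpoint of level $1$. This is the Hasse diagram of a poset of height $2$.

For (ii), direct each edge toward its endpoint of higher level. This is the Hasse diagram of a poset of height $3$. Every edge has an endpoint of level $1$, and such a vertex has at most one lower cover and at most one upper cover. Therefore no edge can be the middle edge of an N.

Let $P$ be either poset. In both, the edge between $T_u$ and $T_v$ corresponding to $u\to v$ is directed from $w_4\in T_u$ to $w_5\in T_v$. The term of $\tau$ in (1) is therefore zero unless $\tau$ is a linear extension of $Q$. It follows that
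$$\#\mathsf{LE}(P)\equiv\#\mathsf{LE}(Q)\prod_v\#\mathsf{LE}(T_v),$$
where $T_v$ carries the orientation inherited from $P$. By Lemma 10, the product is computable and nonzero modulo $p$. We can thus recover $\#\mathsf{LE}(Q)$, which is hard by Section 4. ∎

## 6 Successive Vertex Orderings and Shellings

### 6.1 Successive Vertex Orderings

An SVO asks for one earlier neighbor, while a linear extension asks for all predecessors to be earlier. Modulo $p$, the trees of Section 5 convert the first kind of constraint into the second. Let $\#\mathsf{SVO}(G;r)$ count the SVOs of $G$ that start at $r$.

**Proposition 17.** *For the graph $X$ of Section 5, $\#\mathsf{SVO}(X;s)\equiv\beta\cdot\#\mathsf{LE}(Q)$, where $\beta\not\equiv0$ is computable in polynomial time.*

*Proof.* The rooted condition is local: $s$ has no earlier neighbor, and every other vertex has one. So (1) applies. Only orderings $\tau$ starting at $s$ contribute. For these, $c_s(\tau)$ is the number of linear extensions of $T_s$ directed away from $s$.

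Let $v\ne s$. Let $A$ be the set of vertices of $T_v$ that have a neighbor in an earlier tree. We use inclusion–exclusion over local minima, as in [1]:
$$c_v(\tau)=\sum_{I\subseteq V(T_v)\setminus A}(-1)^{|I|}N(I),$$
where $N(I)$ counts the orderings of $T_v$ in which each vertex of $I$ precedes all its neighbors in $T_v$.

If $I$ is not independent, then $N(I)=0$. If some edge has no endpoint in $I$, then the two sides of that edge interleave freely, so $N(I)\equiv0$. The only remaining possibilities for $I$ are the two color classes of $T_v$: the set $V_0$ of vertices of even level and the set $V_1$ of vertices of odd level. Reversing orderings shows that $N(V_0)=N(V_1)$. Call this number $\kappa_v$. It is nonzero modulo $p$ by Lemma 10.

The edges from $T_v$ to the trees of the successors of $v$ leave from $V_0$. The edges to the trees of its predecessors leave from $V_1$. Since $|V_0|+|V_1|=p$ is odd,
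$$c_v(\tau)\equiv(-1)^{|V_0|}\kappa_v\Big([v\text{ precedes all its successors}]-[v\text{ precedes all its predecessors}]\Big).$$

Suppose that the term of $\tau$ in (1) is nonzero modulo $p$. We show by induction on $v$ that $v$ precedes all its successors in $\tau$. This holds for $s$. Any other $v$ has a predecessor, which precedes $v$ by induction. The second indicator is then $0$, so the first must be $1$. Hence $\tau$ is a linear extension of $Q$.

Conversely, every linear extension contributes the same product of nonzero factors. This product is $\beta$, and it is computable by Lemma 10. ∎

The root is removed in [3] by attaching leaves to it. To keep the degree bounded, we attach a path instead.

**Lemma 18.** *Let $G$ have $M$ vertices, and let $G_\ell$ arise by attaching a pendant path with $\ell$ new vertices at $r$. Then*
$$\sum_{\ell=0}^M(-1)^{M-\ell}\binom M\ell\#\mathsf{SVO}(G_\ell)=2^{M-1}\,\#\mathsf{SVO}(G;r).$$

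*Proof of Theorem 6.* The vertex $s$ has degree $2$ in $X$, so attaching a path at $s$ keeps the graph in $\mathcal B$. Lemma 18 gives $\#\mathsf{SVO}(X;s)$ from polynomially many queries. Proposition 17 and Chinese remaindering then give $\#\mathsf{LE}(Q)$. ∎

### 6.2 Shellings

Let $\#\mathsf{Shellings}(G;r)$ count the shellings whose first edge contains $r$. We express this number in terms of the order in which the vertices are reached. Pendant paths will then force that order to follow a given network.

**Lemma 19.** *Let $G$ be connected. Form $G^+$ by attaching a pendant path with $a_v\ge0$ edges to each vertex $v\ne r$, and let $M=|E(G^+)|$. Then*
$$\#\mathsf{Shellings}(G^+;r)=M!\sum_\sigma\int_{\Delta_\sigma}\ \prod_{v\ne r}\frac{k_v\,y_v^{\,k_v-1+a_v}}{a_v!}.$$
*Here $\sigma$ ranges over the SVOs of $G$ starting at $r$, and $k_v$ is the number of neighbors of $v$ that precede it in $\sigma$. The chamber $\Delta_\sigma$ is the one on which the variables $y_v$, $v\neq r$, decrease along $\sigma$.*

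Let $Q$ be a network with $n$ vertices. We build a graph $G$ from the vertices of $Q$, a root $r$ adjacent only to $s$, and the following *junctions*. Each junction is a new vertex adjacent exactly to its inputs and outputs.

1. For each $v$ of out-degree $2$, add a *fork* whose input is $v$ and whose outputs are the two successors of $v$.
2. For each $v$ of in-degree $2$, add a *join* whose inputs are the two predecessors of $v$ and whose output is $v$.
3. For each edge $u\to v$ not covered by these cases, add a *join* with input $u$ and output $v$.

Every edge of $Q$ is represented by exactly one junction. Each $v\in V(Q)$ has one *entry*, which is the junction having $v$ as an output, or $r$ if $v=s$. Each $v\ne t$ has one *exit*, which is the junction having $v$ as an input. The graph $G$ is bipartite. It is planar because $G-r$ arises from $Q$ by subdividing edges and by moving two edges at a vertex of degree at most $3$ to a new adjacent vertex.

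For $v\in V(Q)$, define $d_v=i_v+o_v$ as follows. If the entry of $v$ is a join, let $i_v$ be its degree, and otherwise let $i_v=1$. Let $o_v=1$ if the exit of $v$ is a fork, and $o_v=0$ otherwise. Then $\sum_vd_v=|E(G)|$. By the last property of networks, every output $v$ of a fork has a join as its exit, and so has $d_v=1$.

For a prime $p>4$, form $G^+$ by attaching a pendant path with $p-d_v$ edges to each $v\in V(Q)$. These vertices have degree at most $2$ in $G$, so $G^+\in\mathcal B$. It has $np$ edges.

**Proposition 20.** *If $J$ is the number of joins, then*
$$\#\mathsf{Shellings}(G^+;r)\prod_v(p-d_v)!\equiv(-1)^{n+J}\,\#\mathsf{LE}(Q).$$

*Proof.* Group the terms of Lemma 19 by the order $\tau$ induced on $V(Q)$ and by the *type* of each junction, meaning the number of its neighbors that precede it. Types are at least $1$. These data determine $k_v$ for all $v\in V(Q)$, and we require $k_v\ge1$.

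Junctions are pairwise nonadjacent, so their variables can be integrated separately. Let a junction $z$ have type $k$ and neighbors $v_1,\dots,v_\delta$, listed in the order $\tau$. Put $y_{v_{\delta+1}}=0$. Integrating $ky_z^{k-1}$ gives $y_{v_k}^k-y_{v_{k+1}}^k$. In addition, $z$ contributes $1$ to $k_{v_j}$ for each $j>k$. So define
$$f_z=\big(y_{v_k}^k-y_{v_{k+1}}^k\big)\prod_{k<j\le\delta}y_{v_j},$$
which is homogeneous of degree $\delta$. The remaining integrand on the chamber of $\tau$ is
$$y_s\prod_zf_z\prod_{v\in V(Q)}\frac{k_v\,y_v^{p-1-d_v}}{(p-d_v)!},$$
where the factor $y_s$ comes from the root. It has degree $n(p-1)$. By Lemma 1, it suffices to sum, over all groups, the product of $\prod_vk_v$ with the coefficient of $\prod_vy_v^{d_v}$ in $y_s\prod_zf_z$. We must show that this sum is $(-1)^J\#\mathsf{LE}(Q)$.

*The monomials are forced.* Choose a monomial from each $f_z$ so that their product with $y_s$ is $\prod_v y_v^{d_v}$. We claim that each fork supplies the product of its three variables, and that each join of degree $\delta$ supplies the $\delta$-th power of its output variable.

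Treat the junctions in a topological order. By induction, each input $v$ of the current junction has received exponent $i_v$ from its entry, so it must receive exactly $o_v$ now. At a join the inputs receive nothing, so the output receives $\delta$. At a fork the input receives $1$. The two outputs receive $2$ in total, and each can take at most $d_v=1$. This proves the claim.

*The order is forced.* At a fork, the required monomial occurs only for type $1$, with coefficient $1$. At a join, it occurs only if the output is $v_\delta$ and the type is $\delta-1$ or $\delta$. The coefficients are then $-1$ and $1$, respectively. In both cases the join follows all its inputs.

An output of a fork therefore precedes its own exit, which is a join. As $k_v\ge1$, it must follow the fork. So the one neighbor that precedes a fork is its input. We have now shown that every vertex of $Q$ precedes its exit, if it has one. It must then follow its entry. Consequently $k_v=1$ for all $v$, every join has type $\delta-1$, and $\tau$ is a linear extension of $Q$.

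Conversely, each linear extension with these types contributes exactly $(-1)^J$. ∎

*Proof of Theorem 7.* Since $r$ is a leaf, rooted shellings of $G^+$ are the SVOs of its line graph that start at the edge $rs$. Attaching a path at $r$ keeps $G^+$ in $\mathcal B$, and it attaches a pendant path at $rs$ in the line graph. Lemma 18 therefore gives $\#\mathsf{Shellings}(G^+;r)$ from unrooted queries. Proposition 20 and Chinese remaindering give $\#\mathsf{LE}(Q)$. ∎

## 7 Bounded Treewidth and Perfect Elimination Orderings

The next proposition extends the known algorithm for linear extensions [13] to the other problems. Its proof is a routine combination of order polynomials with dynamic programming.

**Proposition 21.** *For each fixed $w$, linear extensions, SVOs, $st$-numberings, shellings and PEOs can be counted in polynomial time when the input graph or cover graph has treewidth at most $w$.*

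*Proof of Theorem 8.* For part 1, the case of bounded treewidth is Proposition 21. Suppose that $\mathcal C$ has unbounded treewidth. Robertson and Seymour [18] proved that each planar graph is a minor of every graph of sufficiently large treewidth. A minor of maximum degree at most $3$ is also a topological minor. Hence $\mathcal B\subseteq\mathcal C$, and Theorems 3–7 apply.

For part 2, suppose that $\mathcal C$ omits some graph. Then it omits some complete graph $K_k$, so its members have no clique of size $k$. In polynomial time we can find a PEO or determine that none exists. If one exists, the graph is chordal and has treewidth at most $k-2$, so Proposition 21 applies. ∎

## 8 Concluding Remarks

Planarity does not simplify any of the graph and poset problems of [3] except counting PEOs. The seventh problem there, counting peeling sequences, already concerns point sets in the plane, and we do not restrict it further. Its hardness proof starts from posets of dimension $2$, so Theorem 3 removes its dependence on a computer-assisted result.

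Theorem 3 also has a geometric consequence. Mészáros, Morales and Striker [16] showed that if a poset has a planar diagram after a minimum and a maximum are adjoined, then its order polytope is integrally equivalent to the flow polytope of a planar acyclic digraph, obtained by planar duality. Computing the normalized volume of the unit flow polytope of such a digraph is therefore $\#\mathsf P$-hard.

Our instances contain long paths of vertices of degree $2$. We leave open whether the same problems are hard on $3$-connected cubic planar graphs.

## A Proofs of Intermediate Results

### A.1 Proof of Lemma 10

Let $T'$ differ from $T$ in the direction of one edge. Then $\#\mathsf{LE}(T)+\#\mathsf{LE}(T')$ counts the linear extensions of the forest obtained by deleting that edge. Its two components interleave freely, so this number is a multiple of some $\binom pk$ with $0<k<p$. Reversing an edge therefore negates the residue.

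We may thus direct $T$ away from a root $r$, keeping track of the sign. The hook-length formula for rooted trees (see [3, Section 2]) gives $p!/\prod_vh_v=(p-1)!/\prod_{v\ne r}h_v$ linear extensions, where $h_v$ is the size of the subtree at $v$. All factors in the last expression are smaller than $p$. ∎

### A.2 Proof of Lemma 14

Let $H_0$ be a planar $4$-regular multigraph with $m_0$ edges. We may assume that it is connected, since $\mathsf{EO}$ is multiplicative over components. For $k\ge3$, let $H_k$ replace each edge by a path of $k$ edges. This graph is simple, planar and connected, with degrees in $\{2,4\}$.

An oriented double edge carries net flow $2$ or $-2$ in one way each, and net flow $0$ in two ways. In an Eulerian orientation, the net flow is constant along each path. Hence
$$\mathsf{EO}_2(H_k)=\sum_{j=0}^{m_0}N_j\,2^{kj},$$
where $N_j$ counts the circulations on $H_0$ with values in $\{-1,0,1\}$ that vanish on exactly $j$ edges. The values $k=3,\dots,m_0+3$ determine the $N_j$ by interpolation, and $N_0=\mathsf{EO}(H_0)$. Hardness follows from [12].

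For the identity, expand $\Psi$. The coefficient of $\prod t_e^2$ is a sum over nonnegative integers $j_{he}$ such that $\sum_{e\ni h}j_{he}=d_h$ for each $h$, and $j_{he}+j_{h'e}=2$ for each $e=hh'$. Each choice has weight
$$\prod_{e=hh'}\frac1{j_{he}!\,j_{h'e}!}=2^{-m}\prod_{e=hh'}\binom2{j_{he}}.$$
The last product counts the orientations that direct exactly $j_{he}$ copies of $e$ into $h$, for all $h$ and $e\ni h$. The condition at $h$ says that the orientation is Eulerian there. ∎

### A.3 Proof of Lemma 16

Consider any partition into connected sets of size $p$, called blocks. An *atom* is a hub or port together with its pendant path. An atom has fewer than $p$ vertices, so a block that meets its pendant path must contain its attachment vertex. Hence each atom lies in one block.

At most $3\cdot4nK+K\le13nK<p/2$ vertices of $T_v$ lie outside its hub atom. Every hub atom thus has more than $p/2$ vertices, and each of the $n$ blocks contains exactly one. Let $B_v$ be the block containing the hub of $v$.

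The sizes of port atoms are multiples of $K$, and fewer than $K$ vertices of $X$ lie outside atoms. Since $|B_v|=|T_v|$, the port atoms in $B_v$ have the same total size as those in $T_v$. The total size of $k$ port atoms lies in $(3knK,4knK]$. For $k\in\{2,3\}$, this interval is disjoint from the interval of every other $k$. So $B_v$ and $T_v$ contain equally many ports.

We show by downward induction on $v$ that they contain the same ports. The ports of $v+1,\dots,n$ already lie in their own blocks. Among the remaining port atoms, those of $v$ are strictly the largest. Equality of both the number and the total size forces $B_v$ to contain exactly these.

Every vertex of $T_v$ outside the atoms, other than a connector, is separated from all other hubs by the ports of $v$. By connectivity, it lies in $B_v$. Finally, the connector of an edge $u\to v$ is adjacent only to a port of $u$ and a port of $v$, so it lies in $B_u$ or $B_v$. If $B_u=T_u$ for all $u<v$, then all connectors belonging to $v$ lie in $B_v$. Thus $T_v\subseteq B_v$, and equality follows from their sizes. Upward induction finishes the proof. ∎

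### A.4 Proof of Lemma 18

Write $S=\#\mathsf{SVO}(G;r)$. An SVO of $G_\ell$ that starts in $G$ restricts to an SVO $\pi$ of $G$. If $r$ has position $\rho_\pi$ in $\pi$, the path can be inserted after $r$ in $\binom{M-\rho_\pi+\ell}{\ell}$ ways.

Now suppose that the SVO starts in the path. The vertices before $r$ are the $i$ path vertices nearest to $r$, for some $i\ge1$, and they can be ordered in $2^{i-1}$ ways. After $r$, the remainder of a rooted SVO of $G$ is interleaved with the other $\ell-i$ path vertices. This can be done in $S\binom{M-1+\ell-i}{\ell-i}$ ways. Therefore
$$(1-z)^M\sum_{\ell\ge0}\#\mathsf{SVO}(G_\ell)\,z^\ell=\sum_\pi(1-z)^{\rho_\pi-1}+\frac{Sz}{1-2z}.$$
The sum over $\pi$ is a polynomial of degree less than $M$. Comparing coefficients of $z^M$ proves the lemma. ∎

### A.5 Proof of Lemma 19

Give the edges independent uniform labels in $[0,1]$ and list them by decreasing label. For $v\in V(G)\setminus\{r\}$, let $y_v$ be the largest label at $v$. In a rooted shelling, each edge reaches at most one new vertex other than $r$. The $y_v$ are therefore distinct, and they determine an SVO $\sigma$ of $G$ starting at $r$.

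For each $v\ne r$, the labeling has three properties:

- One of the $k_v$ edges from $v$ to an earlier vertex has label $y_v$.
- The other $k_v-1$ such edges have smaller labels.
- The labels on the pendant path at $v$ are smaller than $y_v$ and decrease away from $v$.

Conversely, suppose that a labeling has these properties for some $\sigma$ and some $y\in\Delta_\sigma$. An edge $uv$ of $G$ with $u$ before $v$ has label at most $y_v$, and either $u=r$ or $y_v<y_u$. So the labeling gives a rooted shelling, with the same $\sigma$ and $y$.

The conditions for different vertices involve disjoint sets of edges. Those for $v$ have density $k_vy_v^{k_v-1}\cdot y_v^{a_v}/a_v!$. Integrating, summing over $\sigma$, and multiplying by $M!$ gives the formula. ∎

### A.6 Proof of Proposition 21

Index the vertices, and let $N$ be the number of objects being ordered. We may assume that the graph has at least three vertices. We assign a unique *certificate* to each valid ordering, so that the orderings with a given certificate are the topological orderings of a digraph on these objects.

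- **Linear extensions.** The certificate is empty, and the digraph is the Hasse diagram.
- **SVOs.** Treat each possible first vertex $r$ separately. Each $v\ne r$ names its earlier neighbor of least index. This neighbor must precede $v$, and all neighbors of smaller index must follow $v$.
- **$st$-numberings.** In the same way, each $v\ne s$ names an earlier neighbor and each $v\ne t$ names a later neighbor.
- **PEOs.** Each vertex names its set of later neighbors, which must be a clique and hence has size at most $w$. These neighbors must follow it, and its other neighbors must precede it.
- **Shellings.** Treat each possible first edge $e_0$ separately. Each non-isolated vertex names its first incident edge, which must precede its other edges. No edge except $e_0$ may be named by both of its endpoints.

For a digraph $D$ on $N$ objects, the number of maps to $\{1,\dots,k\}$ that strictly increase along arcs is $\sum_{j\le N}s_j\binom kj$. Here $s_j$ counts such maps onto $\{1,\dots,j\}$, so $s_N=\#\mathsf{LE}(D)$. The number of pairs consisting of a certificate and such a map is therefore a polynomial in $k$ of degree at most $N$. Its coefficient of $k^N$ is the desired count divided by $N!$. It suffices to count the pairs for $k=1,\dots,N+1$.

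For the vertex orderings, give each vertex a variable holding its value under the map and its part of the certificate. The domains have polynomial size, and every constraint involves one vertex or two adjacent vertices.

For shellings, give each edge a variable holding its value. Give each non-isolated vertex a variable holding its named edge and the value of that edge. Every constraint then involves an edge and its endpoints, so the constraint graph has treewidth at most $\max(w,2)$.

In both cases, dynamic programming over a tree decomposition counts the solutions in polynomial time. ∎
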